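\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Sharp quantitative stability of Teichm\"uller maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove sharp stability estimates for every nonconformal Teichm\"uller map between hyperbolic Riemann surfaces of finite analytic type. A competitor whose mean or maximal distortion exceeds the minimum by $\eps$ lies within uniform distance $(C+o(1))\sqrt{\eps\log(1/\eps)}$ of the extremal map, and we compute the best constant $C$. For the mean distortion, the optimal rate in $L^p$, $p<\infty$, is $\sqrt\eps$ unless the quadratic differential is the square of a holomorphic one-form. In that case the logarithm persists, and we again find the best constant. The constants are new even for the linear stretch and the spiral stretch.
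\end{abstract}

\maketitle

\section{Introduction and main results}

Once the extremals of a variational problem are known, one may ask how far from them a competitor with a small deficit can be. Model answers are the stability theorems for the Sobolev inequality by Bianchi and Egnell \cite{BE} and for the isoperimetric inequality by Fusco, Maggi, and Pratelli \cite{FMP}. In both, the distance is controlled by the square root of the deficit.

Balogh, B\"or\"oczky, and Mester \cite{BBM} posed this question for the mean distortion $\int\varphi(K(z,f))$ of planar homeomorphisms. They treated the linear stretch of a rectangle and the spiral stretch of an annulus. For uniformly convex $\varphi$, and with control of the boundary values, they showed that a deficit $\eps$ forces an $L^p$ distance $O(\sqrt\eps)$ from the extremal map when $1\le p<2$. Ti Ren Huang and Bian Yao Kai \cite[Theorems 1.1--1.4]{HB} have since found the optimal orders in these problems. For fixed boundary values they are $\sqrt\eps$ in every $L^p$, $p<\infty$, and $\sqrt{\eps\log(1/\eps)}$ in $L^\infty$. For periodic maps fixing a vertex, the logarithm occurs for all $p$.

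In these works the extremal map is linear in one global coordinate. The present paper treats the general extremal problem of Teichm\"uller, where the linear structure has cone points and holonomy. It also determines the leading constants, and not only the orders.

Let us describe the problem. Let $X$ be a closed Riemann surface of genus $g$, and let $P\subset X$ be a finite, possibly empty set with $2g-2+\#P>0$. Let $q\ne0$ be a quadratic differential that is holomorphic on $X\setminus P$ and has at most simple poles on $P$, and put $\|q\|=\int_X|q|$. A \emph{natural coordinate} is one in which $q=dz^2$; it is unique up to $z\mapsto\pm z+c$. For $k>1$, let $f^*:X\to Y$ be the Teichm\"uller map with initial differential $q$ and distortion $k$. We normalize the terminal differential $q'$ so that
$$f^*(x+iy)=kx+iy$$
in natural coordinates, and we write $d$ for the distance of the flat metric $|q'|$ on $Y$. By Teichm\"uller's theorem (see \cite{GL}), every isotopy class of orientation-preserving homeomorphisms between such marked surfaces contains either a conformal map or a map of this form, and this map is the unique minimizer of the maximal distortion.

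Let $\F$ consist of the homeomorphisms $f:X\to Y$ that are isotopic to $f^*$ relative to $P$ and have finite distortion. The last condition means that $f\in W^{1,1}_{\rm loc}(X\setminus P)$, $\det Df\ge0$, and $Df=0$ a.e.\ on $\{\det Df=0\}$. We put $K(z,f)=\|Df\|^2/\det Df$, with $K=1$ where $Df=0$. Here $\|\cdot\|$ is the operator norm, while $|\cdot|$ will denote the Hilbert--Schmidt norm. For an increasing convex function $\varphi:[1,\infty)\to\R$, the deficit is
$$\Delta(f)=\int_X\big(\varphi(K(z,f))-\varphi(k)\big)\,|q|.$$
As in \cite{HB}, we assume that for some $a,c_0>0$,
\begin{equation}\label{H}
R(t):=\varphi(t)-\varphi(k)-a(t-k)\ge c_0\frac{(t-k)^2}{t}\qquad(t\ge1).
\end{equation}
By convexity it suffices to check this near $t=k$. Thus \eqref{H} holds for the uniformly convex functions of \cite{BBM}, and whenever $\varphi''(k)$ exists and is positive.

We call $q$ a \emph{square} if it is the square of a holomorphic one-form on $X$. We set
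$$n=2g-2+\#\big(P\cup\{\text{zeros of }q\}\big),\qquad
\gamma=\begin{cases}1/n&\text{if $q$ is a square},\\ 0&\text{otherwise.}\end{cases}$$
The notation $A\ll B$ means $A\le CB$ with $C$ depending only on $X,P,q,k,\varphi$. Norms $\|\cdot\|_p$ on $X$ refer to the probability measure $|q|/\|q\|$.

\begin{theorem}\label{T1}
Assume \eqref{H}. There are $\eps_0,c>0$ such that, if $0<\eps<\eps_0$, $f\in\F$ and $\Delta(f)\le\eps$, then
$$\|d(f,f^*)\|_\infty\ll\sqrt{\eps\log(1/\eps)}.$$
If $q$ is not a square, then also
$$\int_X\exp\big(c\,d(f,f^*)^2/\eps\big)|q|\ll1,\qquad\text{and so}\qquad\|d(f,f^*)\|_p\ll\sqrt{p\,\eps}\quad(1\le p<\infty).$$
\end{theorem}

The second result shows that these rates are optimal on every surface, and it gives the exact coefficient of the logarithmic term. Put
$$\omega_p(\eps)=\sup\{\|d(f,f^*)\|_p:\ f\in\F,\ \Delta(f)\le\eps\}.$$

\begin{theorem}\label{T2}
Suppose that $\varphi''(k)$ exists and is positive, and let
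\begin{equation}\label{Lambda}
\Lambda=\frac{\sqrt{k^2+2k\varphi'(k)/\varphi''(k)}-1}{4\pi\varphi'(k)}.
\end{equation}
Then, for $1\le p<\infty$,
$$\lim_{\eps\to0^+}\frac{\omega_\infty(\eps)^2}{\eps\log(1/\eps)}=(1+\gamma)\Lambda,\qquad
\lim_{\eps\to0^+}\frac{\omega_p(\eps)^2}{\eps\log(1/\eps)}=\gamma\Lambda .$$
Moreover, $\omega_1(\eps)\gg\sqrt\eps$ for small $\eps$.
\end{theorem}

Thus the square-root estimate of \cite{BBM} holds in $\F$ if and only if $q$ is not a square. The Gr\"otzsch-type problem of \cite{BBM} is the case $g=\#P=n=1$.

The third result is a sharp stability version of Teichm\"uller's theorem in its classical form.

\begin{theorem}\label{T3}
Let $\omega(\eps)$ be the supremum of $\|d(f,f^*)\|_\infty$ over all $(k+\eps)$-quasiconformal maps $f\in\F$. Then
$$\lim_{\eps\to0^+}\frac{\omega(\eps)^2}{\eps\log(1/\eps)}=(1+\gamma)\,\frac{(k-1)\|q\|}{4\pi}.$$
\end{theorem}

The proofs use several earlier ideas. The passage from mean distortion to the Dirichlet energy of the inverse map is due to Astala, Iwaniec, Martin, and Onninen \cite{AIMO}. It was applied to stability in \cite{HB}, together with identity \eqref{alg} below, Trudinger's inequality, the openness of the inverse map and logarithmic test maps. The harmonicity of Teichm\"uller maps for the flat metric was proved by Kuwert \cite{Ku}, and harmonic projections to leaf spaces were studied by Wolf \cite{W}. Our Lemma \ref{tree} is a form of the energy convexity inequality of Korevaar and Schoen \cite{KS}, for which we give a direct proof. For quasiconformal maps, closeness of \emph{Beltrami coefficients} is a classical consequence of the Reich--Strebel inequality \cite{RS}; see \cite{BLMM}. The lower bound in Theorem \ref{T3} uses the point shift maps of Strebel \cite{S98} and Earle and Lakic \cite{EL}. Logarithmic terms of a related kind occur in the work of Royden \cite{Ro} and Rees \cite{Re} on the smoothness of the Teichm\"uller metric.

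The constants have the following origin. To leading order, the displacement of an almost minimizer vanishes at each point of $P$ and, for a topological reason, at each zero of $q$. Away from these points it is close in mean to a parallel vector field, which can be nonzero only if $q$ is a square. The cost of passing from one value to another across an annulus is the capacity of an elliptic system, which can be computed explicitly.

Sections \ref{S2}, \ref{S3} and \ref{S4} contain the proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}, respectively. In Section \ref{S5} we deduce the best constants for the linear and spiral stretch maps and list some questions. The Appendix collects background facts and computes the fundamental solution of the elliptic system.

\section{Quantitative stability for Teichm\"uller maps}\label{S2}

We work on $Y$. Areas and integrals there refer to $|q'|$, so that $|Y|=k\|q\|$. Derivatives are taken in natural coordinates $\xi_1+i\xi_2$, with unit vectors $e_1,e_2$. Let $\Sigma$ be the union of $f^*(P)$ and the zero set of $q'$, and let $2\pi m_\sigma$ be the cone angle at $\sigma\in\Sigma$. Then $2m_\sigma$ is a positive integer.

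The differential $q$ is a square exactly when the natural coordinates on $Y\setminus\Sigma$ can be chosen to differ by translations. In that case we choose them so; the $m_\sigma$ are then integers, and $\sum m_\sigma=n$. Otherwise there is no nonzero parallel vector field on $Y\setminus\Sigma$.

Fix $r_0\in(0,1/10)$ so small that the balls $B(\sigma,10r_0)$ are disjoint Euclidean cones, and that $B(w,\frac12\min\{r_0,d(w,\Sigma)\})$ is a Euclidean disc for every $w\notin\Sigma$.

Let $f\in\F$ satisfy $\int_XK|q|<\infty$, where $K=K(\cdot,f)$. By \eqref{H}, this holds if $\Delta(f)<\infty$. Set
$$G=f^*\circ f^{-1}:Y\to Y,\qquad \Omega=Y\setminus(\Sigma\cup G^{-1}(\Sigma)).$$
By Hencl and Koskela \cite{HK}, the inverse of a planar homeomorphism of finite distortion with $K\in L^1_{\rm loc}$ belongs to $W^{1,2}_{\rm loc}$ and has finite distortion. A $W^{1,2}_{\rm loc}$ homeomorphism is differentiable a.e.\ and maps null sets to null sets \cite[Section 3.3]{AIM}. These results apply to $G=(G_1,G_2)$ on $\Omega$, where the matrix $DG$ is defined up to sign.

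Put $L=\operatorname{diag}(1/k,1)$ and $\mathsf K(M)=\|LM\|^2/\det(LM)$. Since $Df^{-1}=L\,DG$, the area formula gives
\begin{equation}\label{area}
\int_X\Psi\big(f(z),K(z,f)\big)|q|=\frac1k\int_Y\Psi\big(w,\mathsf K(DG)\big)\det DG
\end{equation}
for Borel functions $\Psi\ge0$. The integrand is read as $0$ where $\det DG=0$. As $DG=0$ a.e.\ on that set,
\begin{equation}\label{energy}
\int_XK|q|=\int_Y\|L\,DG\|^2,\qquad
\int_X\Big(K+\frac1K\Big)|q|=\int_Y\big(k^{-2}|\nabla G_1|^2+|\nabla G_2|^2\big).
\end{equation}

Let $\DD\to Y$ be the branched covering described in the Appendix, with deck group $\Pi$, flat distance $d$ and transverse pseudodistances $d_1,d_2$. Lifting an isotopy from the identity to $G$, we obtain a homeomorphism $\tilde G$ of $\DD$ that commutes with $\Pi$. Hence
$$u(w)=d(w,\tilde Gw),\qquad u_j(w)=d_j(w,\tilde Gw),\qquad U=(u_1,u_2)$$
descend to continuous functions on $Y$. They satisfy
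\begin{equation}\label{compare}
u_j\le u\le u_1+u_2,\qquad d(f(z),f^*(z))\le u(f(z)).
\end{equation}
Theorem \ref{T1} rests on the following estimate, in which the explicit constants do not depend on the surface.

\begin{proposition}\label{P1}
We have $U\in W^{1,2}(Y)$,
\begin{equation}\label{RS}
\int_XK|q|\ge\int_Y|\nabla G_2|^2\ge k\|q\|,
\end{equation}
and
\begin{equation}\label{grad}
\frac19\int_Y\min_\pm|DG\pm I|^2\le\int_Y|DU|^2\le k^2\int_X\Big(K+\frac1K-k-\frac1k\Big)|q|\ll\Delta(f).
\end{equation}
\end{proposition}

The main step is carried out for each of the two foliations separately.

\begin{lemma}\label{tree}
For $j=1,2$ we have $u_j\in W^{1,2}(Y)$ and
\begin{equation}\label{treeeq}
\min_\pm|\nabla G_j\pm e_j|\le|\nabla u_j|\ \text{ a.e.},\qquad
\int_Y|\nabla u_j|^2\le\int_Y\big(|\nabla G_j|^2-1\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $w_0\in\DD$ lie over $\Omega$. Take small Euclidean discs $B\ni w_0$ and $B'\supset\tilde G(B)$. On each of them, the projection $\pi_j$ to the tree $\mathcal T_j$ is the $j$th coordinate followed by an isometric embedding of an interval. So on $B$ the function $u_j$ is a function of $(\xi_j,G_j)$ that is $1$-Lipschitz in each variable. Consequently $u_j\in W^{1,2}_{\rm loc}(\Omega)$ and $|\nabla u_j|\le1+|\nabla G_j|$. By \eqref{energy} and the removability of points, $u_j\in W^{1,2}(Y)$.

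If $u_j$ vanishes at $w,w'\in B$, then $|G_j(w)-G_j(w')|=|\xi_j(w)-\xi_j(w')|$. Therefore $\nabla G_j=\pm e_j$ at each density point of $\{u_j=0\}$ where $G$ is differentiable. Also $\nabla u_j=0$ a.e.\ on this set. It remains to prove \eqref{treeeq} on the open set $O=\Omega\cap\{u_j>0\}$.

Suppose $u_j(w_0)>0$, and let $t\in\mathcal T_j$ be the midpoint of $\pi_j(w_0)$ and $\pi_j(\tilde Gw_0)$. Shrink $B,B'$ until their projections miss $t$. The projections then lie in different components of $\mathcal T_j\setminus\{t\}$. Along a geodesic segment in a tree, the distance to $t$ has the form $|s-c|+\text{const}$. Hence there are constants $c,c',c''$ with
\begin{equation}\label{split}
d_j(w,w')=|\xi_j(w)-c|+|\xi_j(w')-c'|+c''\qquad(w\in B,\ w'\in B').
\end{equation}
Put $V=\nabla|\xi_j-c|$ on $B$. By \eqref{split}, $V(w)$ is the gradient at $w$ of $d_j(\cdot,\tilde Gw)$. It is therefore independent of our choices, and it defines a vector field a.e.\ on $O$. It satisfies
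$$V=\pm e_j,\qquad \nabla u_j=V\pm\nabla G_j\ \text{ a.e.},\qquad \operatorname{div}V\ge0\ \text{ as a distribution on }O.$$
The pointwise assertion follows, and so does the identity
$$|\nabla G_j|^2-1=|\nabla u_j|^2-2V\cdot\nabla u_j\quad\text{a.e. on }O.$$

Choose Lipschitz cutoffs $0\le\chi_i\le1$ that vanish near the finite set $Y\setminus\Omega$, with $\chi_i\to1$ a.e.\ and $\int|\nabla\chi_i|^2\to0$. For $\eta>0$, the function $\chi_i(u_j-\eta)_+$ is nonnegative and has compact support in $O$. Thus $\int V\cdot\nabla(\chi_i(u_j-\eta)_+)\le0$. Letting $i\to\infty$ and then $\eta\to0$ gives $\int_OV\cdot\nabla u_j\le0$, which proves the integral inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
The second row of $L\,DG$ is $\nabla G_2$. So \eqref{RS} and the middle inequality of \eqref{grad} follow from \eqref{energy} and Lemma \ref{tree}.

By the same lemma, $DG$ is within $|DU|$ of one of the four matrices $\operatorname{diag}(\pm1,\pm1)$. If that matrix has negative determinant, then $|DU|\ge1$, because $\det DG\ge0$. In this case $\min_\pm|DG\pm I|\le|DU|+2\le3|DU|$. This proves the first inequality of \eqref{grad}. We also record that
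\begin{equation}\label{DG}
2\det DG\le|DG|^2\le4+2|DU|^2.
\end{equation}

Finally, $\Delta(f)=a\int_X(K-k)|q|+\int_XR(K)|q|$, and both terms are nonnegative. The last inequality of \eqref{grad} now follows from \eqref{H} and
\begin{equation}\label{alg}
K+\frac1K-k-\frac1k=(1-k^{-2})(K-k)+\frac{(K-k)^2}{k^2K}.\qedhere
\end{equation}
\end{proof}

From now on $\Delta(f)\le\eps$ with $\eps$ small, and we write
$$\rho=\sqrt{\eps\log(1/\eps)},\qquad r_1=\sqrt\eps\,\log(1/\eps).$$
Note that $\sqrt\eps=o(\rho)$ and $\rho=o(r_1)$.

\begin{lemma}\label{osc}
{\rm(a)} If $w,w'\in\DD$ and $d(w,w')\le2\sqrt\eps$, then $d(\tilde Gw,\tilde Gw')\ll\sqrt\eps$.

{\rm(b)} Let $D=Y$, or $D=B(\sigma,8r_1)$ with $\sigma\in\Sigma$. Then $\operatorname{osc}_Du_j\ll\sqrt{\eps\log(|D|/\eps)}$.
\end{lemma}

\begin{proof}
(a) Let $r=2\sqrt\eps$. If $B(w,2r)$ contains no cone point, consider the circles about $w$ with radii in $(r,2r)$. Otherwise consider the circles about that cone point with radii in $(3r,4r)$. In both cases the circles enclose $w$ and $w'$. By \eqref{grad} and \eqref{DG}, the integral of $|DG|^2$ over their union is $\ll\eps$. By Fubini's theorem and the Cauchy--Schwarz inequality, $\tilde G$ maps one of them to a Jordan curve of length $\ll\sqrt\eps$. This curve lies in a ball of radius $\ll\sqrt\eps$. The ball is simply connected, so it contains the interior of the curve, and hence both $\tilde Gw$ and $\tilde Gw'$.

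(b) By \eqref{grad} and Trudinger's inequality \eqref{Tr}, there are numbers $\kappa_j$ with
\begin{equation}\label{expY}
\int_D\exp\big(c(u_j-\kappa_j)^2/\eps\big)\ll|D|.
\end{equation}
For $w\in D$, the set $D\cap B(w,\sqrt\eps)$ has area $\gg\eps$. By Jensen's inequality, the mean of $u_j$ over this set is $\kappa_j+O(\sqrt{\eps\log(|D|/\eps)})$. By (a), the same mean is $u_j(w)+O(\sqrt\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1: the uniform estimate.} We claim that $\tilde G$ has a fixed point. If $P\neq\emptyset$, the lifted isotopy fixes the points over $f^*(P)$. If $P=\emptyset$ and there were no fixed point, the initial directions of the hyperbolic geodesics from $w$ to $\tilde Gw$ would define a nowhere vanishing continuous vector field on $Y$. This is impossible, since then $g\ge2$.

So $u_1$ and $u_2$ vanish somewhere, and Lemma \ref{osc}(b) gives
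\begin{equation}\label{sup}
\max_Yu\ll\rho .
\end{equation}
In view of \eqref{compare}, this is the first assertion.

\emph{Step 2: the displacement field.} Let
$$Y_1=\{d(\cdot,\Sigma)>r_1\},\qquad Y_0=\{d(\cdot,\Sigma)>r_0/4\}\subset Y_1.$$
If $w\in\DD$ lies over $Y_1$, then $\tilde Gw$ belongs to the Euclidean disc $B(w,r_1)$, by \eqref{sup}. Hence $v(w)=\tilde Gw-w$ defines a continuous vector field on $Y_1$. In natural coordinates,
\begin{equation}\label{v}
|v|=u,\qquad|v_j|=u_j,\qquad DG=I+Dv,\qquad\int_{Y_1}|Dv|^2=\int_{Y_1}|DU|^2\ll\eps.
\end{equation}
Let $\bar v\in\R^2$ be the mean of $v$ over $Y_0$ if $q$ is a square, and let $\bar v=0$ otherwise. Then
\begin{equation}\label{Poinc}
\int_{Y_0}|v-\bar v|^2\ll\eps.
\end{equation}
In the first case this is Poincar\'e's inequality. In the second, apply that inequality on the double cover of $Y_0$ on which $\sqrt{q'}$ is single-valued. This cover is connected, and $v$ becomes an odd $\R^2$-valued function on it, so its mean is zero.

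\emph{Step 3: the exponential estimate.} Comparing \eqref{Poinc} with \eqref{expY} for $D=Y$, we find $\kappa_j=|\bar v_j|+O(\sqrt\eps)$. Put $\Psi_j=\exp(c(u_j-|\bar v_j|)^2/\eps)$. If $c$ is small enough, then $\int_Y\Psi_j\ll1$, and $\Psi_j\le1/\eps$ by \eqref{sup}. Using \eqref{area}, \eqref{DG} and \eqref{grad}, we obtain
\begin{equation}\label{expX}
\int_X(\Psi_j\circ f)\,|q|\ll\int_Y\Psi_j+\frac1\eps\int_Y|DU|^2\ll1 .
\end{equation}
If $q$ is not a square, then $\bar v=0$. The remaining assertions follow from \eqref{compare} and \eqref{expX}, after decreasing $c$.
\end{proof}

\section{Sharp constants for the mean distortion}\label{S3}

In this section $a=\varphi'(k)$ and $b=\varphi''(k)>0$. We keep the notation of Section \ref{S2}. Terms $o(\cdot)$ refer to $\eps\to0$ and are uniform in $f$ and in the points considered. The upper bounds in Theorem \ref{T2} will follow from the next statement.

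\begin{proposition}\label{P2}
If $\Delta(f)\le\eps$, then
$$|\bar v|^2\le(\gamma\Lambda+o(1))\rho^2,\qquad\max_Yu^2\le\big((1+\gamma)\Lambda+o(1)\big)\rho^2.$$
\end{proposition}

We need three lemmata. The first identifies the second variation. Define a positive definite quadratic form on $2\times2$ matrices by
\begin{equation}\label{Q}
Q(H)=\frac{a}{k^2-1}(H_{12}+H_{21})^2+a(H_{21}^2+H_{22}^2)+\frac{bk}2(H_{11}-H_{22})^2 .
\end{equation}

\begin{lemma}\label{second}
Let $W(M)=a\big(\|LM\|^2-2|M_{22}|+1\big)+k^{-1}R(\mathsf K(M))\det M$ for $\det M>0$, and let $W(0)=a$. Then $W\ge0$, $W(I+H)=Q(H)+o(|H|^2)$ as $H\to0$, and
\begin{equation}\label{Wid}
\Delta(f)-\int_YW(DG)=2a\int_Y\big(|\partial_2G_2|-1\big)\ge0.
\end{equation}
\end{lemma}

\begin{proof}
We have $W\ge0$ because $\|LM\|\ge|M_{22}|$. The identity in \eqref{Wid} follows from \eqref{area} and \eqref{energy}. The inequality follows from \eqref{treeeq}, since
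$$\min_\pm|\nabla G_2\pm e_2|^2=|\nabla G_2|^2-2|\partial_2G_2|+1.$$
For $M=I+H$, the symmetric matrix $LM(LM)^T$ has diagonal entries $k^{-2}+O(|H|)$ and $H_{21}^2+(1+H_{22})^2$. Its off-diagonal entry is $k^{-1}(H_{12}+H_{21})+O(|H|^2)$. Its largest eigenvalue is therefore
$$\|LM\|^2=H_{21}^2+(1+H_{22})^2+\frac{(H_{12}+H_{21})^2}{k^2-1}+O(|H|^3).$$
In particular $\mathsf K(M)=k+k(H_{22}-H_{11})+O(|H|^2)$. Since $R(t)=\frac b2(t-k)^2+o((t-k)^2)$, the expansion of $W$ follows.
\end{proof}

The second lemma shows that the zeros of $q$ behave like marked points, although competitors are free to move them.

\begin{lemma}\label{pin}
For every $\sigma\in\Sigma$ we have $u\ll\sqrt{\eps\log\log(1/\eps)}=o(\rho)$ on $B(\sigma,8r_1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{osc}(b) and \eqref{compare}, it suffices to find one point of this ball where $u\ll\sqrt\eps$. We work near a lift of $\sigma$, in a holomorphic coordinate $\zeta$ in which the lifted differential is $\zeta^\nu d\zeta^2$. Here $\nu\ge1$. By \eqref{v}, there is a circle $C$ about this point, with radius in $(r_1,2r_1)$, on which $v$ is absolutely continuous and $\int_C|Dv|\,ds\ll\sqrt\eps$.

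If $\tilde G$ has a fixed point on or inside $C$, we are done. Otherwise $\zeta(\tilde Gw)-\zeta(w)$ has winding number zero along $C$. The nonvanishing functions
$$\frac{\zeta(w+sv(w))-\zeta(w)}s,\qquad 0<s\le1,$$
deform it to $d\zeta(v)$ as $s\to0$. Regard $v$ as a complex number in natural coordinates. Its square $v^2=\zeta^\nu\,d\zeta(v)^2$ is single-valued, and we have shown that it has winding number $\nu$. Hence
$$2\pi\le2\pi\nu\le2\int_C\frac{|Dv|}{|v|}\,ds,$$
which gives $\min_C|v|\ll\sqrt\eps$.
\end{proof}

Fix $\tau>0$. By Lemma \ref{second}, there is $\eta>0$ such that $Q(H)\le(1+\tau)W(I+H)$ for $|H|\le\eta$. Thus the measure
\begin{equation}\label{E}
E(A)=\frac1\eps\int_{A\cap\{|Dv|\le\eta\}}Q(Dv)\qquad\text{satisfies}\qquad E(Y_1)\le1+\tau .
\end{equation}
The $o(\cdot)$ terms below may depend on $\tau$.

Call $A=\{r_-<d(\cdot,w)<r_+\}\subset Y_1$ an \emph{annulus of degree $m$} if $B(w,r_+)$ is a cone with vertex $w$ and angle $2\pi m$, where $m$ is an integer, and if $\sqrt\eps\le r_-$ and $4r_-\le r_+\le1$. A natural coordinate centred at $w$ maps $A$ onto a planar annulus as an $m$-fold covering, and it makes $v$ an $\R^2$-valued function on $A$. We set
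$$\ell(A)=\frac{2\log(r_+/r_-)}{\log(1/\eps)}\le1.$$
We say that $v$ has \emph{end values} $(v_-,v_+)$ on $A$ if the mean of $|v-v_-|$ over $\{r_-<d(\cdot,w)<2r_-\}$ and the mean of $|v-v_+|$ over $\{r_+/2<d(\cdot,w)<r_+\}$ are both $o(\rho)$.

\begin{lemma}\label{ann}
In this situation, $|v_+-v_-|\le\rho\sqrt{\Lambda\,\ell(A)E(A)/m}+o(\rho)$.
\end{lemma}

\begin{proof}
Let $y$ be a unit vector. Pull back to $A$ the field $S_y=\mathcal QD(\Gamma y)$ from the Appendix. It is divergence-free, it satisfies $|S_y|\ll1/d(\cdot,w)$, and its flux through each concentric circle is $my$. Let $\chi$ be the piecewise linear radial cutoff that vanishes at $r_\pm$ and equals $1$ on $[2r_-,r_+/2]$. Integration by parts gives
$$\int_A\chi\,\langle S_y,Dv\rangle=-\int_Av\cdot S_y\nabla\chi=m\,y\cdot(v_+-v_-)+o(\rho).$$
The set $\{|Dv|>\eta\}$ contributes to the left side at most
$$\frac{C}{\eta\sqrt\eps}\int_A|Dv|^2\ll\frac{\sqrt\eps}\eta=o(\rho).$$
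By the Cauchy--Schwarz inequality for $Q$ and by \eqref{Gen}, the rest contributes at most
$$\big(2m\Lambda\log(r_+/r_-)\big)^{1/2}\big(\eps E(A)\big)^{1/2}=\rho\sqrt{m\Lambda\,\ell(A)E(A)}.$$
Now take $y$ in the direction of $v_+-v_-$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Consider a bounded number of disjoint annuli $A_i$ of degrees $m_i$, on which the end values differ by $\pm J_i$, and let $0\le c_i\le1$. Lemma \ref{ann}, \eqref{E} and the Cauchy--Schwarz inequality give
\begin{equation}\label{flow}
\Big|\sum c_iJ_i\Big|\le\rho\sqrt{(1+\tau)\Lambda\Theta}+o(\rho),\qquad\text{where}\quad\Theta=\sum\frac{c_i^2\ell(A_i)}{m_i}.
\end{equation}
Since $\tau$ is arbitrary, it suffices to represent $\bar v$ in this way with $\Theta\le\gamma$, and $v(w)$ with $\Theta\le1+\gamma$.

If $q$ is a square, then $v$ has end values $(0,\bar v)$ on $A_\sigma=\{r_1<d(\cdot,\sigma)<r_0/2\}$, by Lemma \ref{pin} and \eqref{Poinc}. The representation
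\begin{equation}\label{vbar}
\bar v=\sum_{\sigma\in\Sigma}\frac{m_\sigma}n\,\bar v
\end{equation}
has $\Theta\le\sum m_\sigma/n^2=\gamma$. If $q$ is not a square, then $\bar v=0$. This proves the first bound.

Let $w\in Y$ and $t=d(w,\Sigma)$. By Lemma \ref{pin} we may assume $t\ge8r_1$. Put
$$A_w=\{\sqrt\eps<d(\cdot,w)<\tfrac12\min\{t,r_0\}\}.$$
By Lemma \ref{osc}(a), $v(w)$ is an inner end value on $A_w$.

\emph{Case 1: $t\ge r_0$.} By \eqref{Poinc}, $\bar v$ is an outer end value on $A_w$, and $A_w$ is disjoint from all the $A_\sigma$. Write $v(w)=(v(w)-\bar v)+\bar v$, and use \eqref{vbar} if $q$ is a square. Then $\Theta\le1+\gamma$.

\emph{Case 2: $t=d(w,\sigma)<r_0$.} Let $m=m_\sigma$ and $Z=\{t/4<d(\cdot,\sigma)<4t\}$. By the scale-invariant Poincar\'e inequality, there is a parallel field $v_*$ on $Z$ such that the mean of $|v-v_*|^2$ over $Z$ is $\ll\eps$. So $v$ has end values $(v(w),v_*)$ on $A_w$. If $m$ is not an integer, then $v_*=0$, as in the proof of \eqref{Poinc}, and $A_w$ alone gives $\Theta\le1$.

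If $m$ is an integer, we also use
$$A'=\{r_1<d(\cdot,\sigma)<t/2\},\qquad A''=\{2t<d(\cdot,\sigma)<8r_0\}.$$
The end values on these are $(0,v_*)$ and $(v_*,\bar v)$. The annuli $A_w$, $A'$, $A''$ and $A_{\sigma'}$, $\sigma'\ne\sigma$, are disjoint, and $\ell(A_w)+\ell(A'')\le1$. If $q$ is not a square, then $v(w)=(v(w)-v_*)+(v_*-\bar v)$ has $\Theta\le1$. If $q$ is a square, we write
$$v(w)=(v(w)-v_*)+\Big(1-\frac mn\Big)(v_*-\bar v)+\frac mn\,v_*+\sum_{\sigma'\ne\sigma}\frac{m_{\sigma'}}n\,\bar v .$$
Here $\Theta\le\ell(A_w)+\ell(A'')+m/n^2+(n-m)/n^2\le1+\gamma$.
\end{proof}

The following maps show that both bounds of Proposition \ref{P2} are attained asymptotically.

\begin{example}\label{ex}
Fix $\tau\in(0,1)$ and $z_0\in X$ such that $w_0=f^*(z_0)$ satisfies $d(w_0,\Sigma)>2r_0$. Let $s_0,s_1\ge0$ satisfy $ns_0^2+s_1^2=(1-\tau)\Lambda\rho^2$, with $s_0=0$ if $q$ is not a square. For small $\eps$ there is a quasiconformal $f\in\F$ with $\Delta(f)\le\eps$ and
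$$\|K(\cdot,f)-k\|_\infty=o(1),\qquad d(f(z_0),f^*(z_0))=s_0+s_1,\qquad\|d(f,f^*)\|_1\ge s_0-o(\rho).$$
\end{example}

\begin{proof}
Let $v$ be any Lipschitz vector field on $Y$ that vanishes outside $Y_1$ and satisfies $\max|v|<r_1$ and $\|Dv\|_\infty=o(1)$. The maps $w\mapsto w+sv(w)$, $0\le s\le1$, fix $\Sigma$ and are locally bi-Lipschitz. They are coverings of degree one, hence homeomorphisms. So $G(w)=w+v(w)$ defines a quasiconformal map $f=G^{-1}\circ f^*\in\F$, with $\|K-k\|_\infty=o(1)$. The vector field $v_2e_2$ is globally defined, so $\int_Y\partial_2v_2=0$. Lemma \ref{second} then gives
\begin{equation}\label{test}
\Delta(f)=(1+o(1))\int_YQ(Dv).
\end{equation}

Take $r_-=r_1$, $r_+=r_0/2$ and $T=\log(r_+/r_-)\sim\frac12\log(1/\eps)$. With $\chi$ as in Lemma \ref{ann} and $\Gamma_0$ as in \eqref{Gamma}, define $\Phi:\R^2\to\R^2$ by
$$\Phi(w)=\frac1T\Big(\log\frac{r_+}{|w|}\;e_1-\frac{\chi(|w|)}{2\Lambda}\,\Gamma_0\Big(\frac w{|w|}\Big)e_1\Big)\qquad(r_-\le|w|\le r_+),$$
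with $\Phi=e_1$ for $|w|\le r_-$ and $\Phi=0$ for $|w|\ge r_+$. Then $|\Phi|\ll1$ and $|D\Phi|\ll1/(T|w|)$. Where $\chi=1$, we have $D\Phi=-(2\Lambda T)^{-1}D(\Gamma e_1)$. By \eqref{Gen},
$$\int_{\R^2}Q(D\Phi)=\frac1{2\Lambda T}+O(T^{-2})=\frac{1+o(1)}{\Lambda\log(1/\eps)}.$$

Let $\Phi_w$ be the pull-back of $\Phi$ to $B(w,r_+)$ by a natural coordinate centred at $w$, extended by zero. Put $w_1=w_0-(s_0+s_1)e_1$ and
$$v=s_0\Big(e_1-\sum_{\sigma\in\Sigma}\Phi_\sigma\Big)+s_1\Phi_{w_1},$$
where the first term is omitted if $q$ is not a square. Then $|v|\ll\rho$ and $|Dv|\ll\rho/r_1=o(1)$. The balls involved are disjoint, and the coordinate at $\sigma$ has degree $m_\sigma$. So \eqref{test} yields
$$\Delta(f)=(1+o(1))\frac{ns_0^2+s_1^2}{\Lambda\log(1/\eps)}\le\eps .$$
Since $G(w_1)=w_0$, we have $f(z_0)=w_1$. Finally, $v=s_0e_1+o(\rho)$ locally uniformly off $\Sigma\cup\{w_0\}$, and $\det DG\to1$ uniformly. The $L^1$ bound follows from \eqref{area}.
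\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The upper bound for $\omega_\infty$ is contained in Proposition \ref{P2}. By \eqref{v} and Lemma \ref{pin},
$$u\le|\bar v|+\sum_j\big|u_j-|\bar v_j|\big|+o(\rho)\quad\text{on }Y.$$
So \eqref{compare} and \eqref{expX} give $\|d(f,f^*)\|_p\le|\bar v|+o(\rho)$ for each fixed $p<\infty$. Proposition \ref{P2} now gives the upper bound for $\omega_p$.

For the lower bounds we use Example \ref{ex} and let $\tau\to0$. The choice $s_0=\gamma s_1$ gives
\begin{equation}\label{peak}
(s_0+s_1)^2=(1-\tau)(1+\gamma)\Lambda\rho^2 .
\end{equation}
If $q$ is a square, the choice $s_1=0$ gives $s_0^2=(1-\tau)\gamma\Lambda\rho^2$. Lastly, apply \eqref{test} to $c\sqrt\eps$ times a fixed nonzero smooth field with compact support in $Y\setminus\Sigma$, with $c$ small. This shows that $\omega_1(\eps)\gg\sqrt\eps$.
\end{proof}

\section{Sharp stability for the maximal distortion}\label{S4}

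By scaling we may assume that $\|q\|=1$. The maps of Example \ref{ex} need not be $(k+\eps)$-quasiconformal. We shall replace them by Teichm\"uller maps with the same value at $z_0$. The next lemma compares the resulting differential with $q$. Its constants depend on $z_0$, but not on $\varphi$.

\begin{lemma}\label{qd}
Let $q_1$ be a quadratic differential, holomorphic except for at most simple poles on $P\cup\{z_0\}$, with $\|q_1\|=1$. Let $\vartheta=\arg(q_1/q)\in(-\pi,\pi]$ and $\phi=q_1/q-1$. If $\int_X\vartheta^2|q|\le\delta$ and $\delta$ is small, then there is a set $Z\subset X$ with
$$\int_{X\setminus Z}|\phi|^2|q|+\int_Z|\phi||q|\ll\delta .$$
\end{lemma}

\begin{proof}
The differentials with the allowed poles form a finite-dimensional space. Let $S$ consist of $P$, $z_0$ and the zeros of $q$, and fix a closed disc $D\subset X\setminus S$. The seminorm $\psi\mapsto\|\operatorname{Im}(\psi/q)\|_{L^2(D)}$ on this space has kernel $\R q$. On $D$ we have $|\operatorname{Im}(q_1/q)|\ll|\vartheta|$. Hence $\|q_1-sq\|\ll\sqrt\delta$ for some real $s$. The normalization gives $|s|=1+O(\sqrt\delta)$. Also $s>0$, since otherwise $|\vartheta|$ would be close to $\pi$ on $D$. Thus $\|q_1-q\|\ll\sqrt\delta$.

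Around the points of $S$ fix disjoint coordinate discs $\{|\zeta|\le t_0\}$ in which $q=\zeta^\nu d\zeta^2$, $\nu\ge-1$. Outside these discs, $|\phi|\ll\sqrt\delta$. In each disc, $\phi=\phi_0+O(\sqrt\delta)$, where $\phi_0$ is the principal part of $\phi$. It is a polynomial in $1/\zeta$ of degree at most $\nu+1$, without constant term and with coefficients $O(\sqrt\delta)$. If $\phi_0=0$, the disc needs no further attention.

Otherwise choose $t$ with $\max_{|\zeta|=t}|\phi_0|=1$. For small $\delta$ we have $t<t_0/2$. On $A=\{t<|\zeta|<t_0\}$ the maximum principle gives $|\phi_0|\le1$, so $|\operatorname{Im}\phi|\le3|\vartheta|$ there. Since $\phi_0^2$ has mean zero on concentric circles,
$$\int_A|\phi_0|^2|q|=2\int_A(\operatorname{Im}\phi_0)^2|q|\ll\delta,\qquad\text{and so}\qquad\int_A|\phi|^2|q|\ll\delta .$$
By scaling and the equivalence of norms on polynomials of bounded degree,
$$t^{\nu+2}\ll\int_{\{t<|\zeta|<2t\}}|\phi_0|^2|q|\ll\delta.$$
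The function $\zeta^{\nu+1}\phi$ is holomorphic, so its modulus is at most $2t^{\nu+1}$ for $|\zeta|\le t$. Therefore $\int_{\{|\zeta|\le t\}}|\phi||q|\le4\pi t^{\nu+2}\ll\delta$. We let $Z$ be the union of the discs $\{|\zeta|\le t\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For $b>0$ let $\varphi_b(t)=e^{b(t-k)}/b$. The corresponding constant \eqref{Lambda} is
$$\Lambda_b=\frac{\sqrt{k^2+2k/b}-1}{4\pi},$$
and it tends to $(k-1)/(4\pi)$ as $b\to\infty$. A $(k+\eps)$-quasiconformal map has deficit at most $\varphi_b(k+\eps)-\varphi_b(k)=(1+o(1))\eps$. The upper bound follows from Theorem \ref{T2} on letting $b\to\infty$.

For the lower bound, fix a large $b$, and let $f$ be the map of Example \ref{ex} for $\varphi_b$ with $s_0=\gamma s_1$. Both terms of $\Delta(f)=\int(K-k)|q|+\int R(K)|q|$ are nonnegative, and $K\to k$ uniformly. So for small $\eps$,
\begin{equation}\label{Kb}
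\int_X(K-k)|q|\le\eps,\qquad\int_X(K-k)^2|q|\le3\eps/b .
\end{equation}
Let $F$ minimize the maximal distortion in the isotopy class of $f$ relative to $P\cup\{z_0\}$. Then $F\in\F$ and $F(z_0)=f(z_0)\ne f^*(z_0)$. Its maximal distortion is $k_1=k+\eps_1$, where $0<\eps_1\le\|K-k\|_\infty=o(1)$. By Teichm\"uller's theorem, $F$ is a Teichm\"uller map. Let $q_1$ be its initial differential, with $\|q_1\|=1$, and define $\vartheta,\phi$ as in Lemma \ref{qd}.

In natural coordinates of $q$, the Beltrami coefficient of $F$ is $\mu=\frac{k_1-1}{k_1+1}e^{-i\vartheta}$. After a change of variables, the second inequality of \eqref{RS} for $F$ becomes the Reich--Strebel inequality
$$k\le\int_X\frac{|1+\mu|^2}{1-|\mu|^2}|q|=k_1-\Big(k_1-\frac1{k_1}\Big)\int_X\sin^2\frac\vartheta2\,|q|.$$
Thus Lemma \ref{qd} applies with $\delta=C\eps_1$.

Next apply \eqref{RS} to $f$, with $(P\cup\{z_0\},q_1,F)$ in place of $(P,q,f^*)$. Together with \eqref{Kb} and Lemma \ref{qd}, this gives
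$$\eps_1\le\int_X(K-k)|q_1|\le\eps+\int_X|K-k||\phi||q|\le\eps+C\sqrt{\eps\eps_1/b}+C\eps_1\|K-k\|_\infty,$$
where $C$ is independent of $b$. Hence $\eps_1\le(1+C'b^{-1/2})\eps$ for small $\eps$, with $C'$ independent of $b$. By \eqref{peak},
$$\omega\big((1+C'b^{-1/2})\eps\big)^2\ge(1-\tau)(1+\gamma)\Lambda_b\,\eps\log(1/\eps).$$
Let $\eps\to0$, and then $b\to\infty$ and $\tau\to0$.
\end{proof}

\section{The linear and spiral stretch maps, and further remarks}\label{S5}

We return to the problems of \cite{BBM,HB}. Let $A$ be an orientation-preserving real-linear map of the plane with singular values $k\lambda>\lambda$, and let $D=[0,l]\times[0,1]$. The Gr\"otzsch class of \cite{BBM} consists of the orientation-preserving embeddings $f\in W^{1,1}(D)$ of finite distortion with
$$f(0)=0,\qquad f(x+i)=f(x)+A(i),\qquad f(l+iy)=f(iy)+A(l).$$
Its deficit is taken with respect to Lebesgue measure.

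If $A(i)=i$, the formula $g^*(e^z)=e^{A(z)}$ defines a spiral stretch of an annulus $\{r\le|w|\le1\}$. Its competitors are the $W^{1,1}$ homeomorphisms $g$ of finite distortion that agree with $g^*$ on the boundary and are homotopic to it relative to the boundary. Here the deficit is taken with the weight $|w|^{-2}$.

\begin{theorem}\label{T4}
Let $\varphi$ and $\Lambda$ be as in Theorem \ref{T2}. Take all suprema over maps with deficit at most $\eps$, and let $\eps\to0$.
\begin{enumerate}
\item[(i)] In the Gr\"otzsch class, for $1\le p<\infty$,
$$\sup\|f-A\|_\infty^2\sim2\lambda^2\Lambda\,\eps\log\frac1\eps,\qquad
\sup\Big(\frac1{|D|}\int_D|f-A|^p\Big)^{2/p}\sim\lambda^2\Lambda\,\eps\log\frac1\eps.$$
\item[(ii)] Among the maps of this class with $f=A$ on $\partial D$, we have $\sup\|f-A\|^2_\infty\sim\lambda^2\Lambda\,\eps\log(1/\eps)$.
\item[(iii)] For the spiral stretch, $\sup\|g-g^*\|_\infty^2\sim\lambda^2\Lambda\,\eps\log(1/\eps)$.
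\end{enumerate}
\end{theorem}

\begin{proof}
(i) A map of the Gr\"otzsch class induces a homeomorphism of finite distortion between the two tori \cite[Lemma 3.3]{HB}. It fixes $0$ and acts on homology as $A$ does, so it is isotopic to $A$ relative to $0$ \cite[Section 2.2]{FM}. The map $A$ is a Teichm\"uller map for a differential $q=e^{i\theta}dz^2$, with $n=1$, and $\lambda d$ is the Euclidean distance on the target torus. When $d(f,A)$ is uniformly small, continuity and $f(0)=0$ give $|f-A|=\lambda\,d(f,A)$. Conversely, the maps of Example \ref{ex} lift to the Gr\"otzsch class. So Theorem \ref{T2} applies.

(ii) Extend $f$ by $A$ to a larger rectangle, and pass to the torus with a marked point outside $D$. For small $r_0$, the field $v$ vanishes on $B(\sigma,r_0)$, so \eqref{Poinc} gives $|\bar v|\ll\sqrt\eps$. Only Case 1 of Proposition \ref{P2} is needed, and the annulus $A_w$ alone gives $|v(w)|^2\le(\Lambda+o(1))\rho^2$. For the lower bound, use Example \ref{ex} with $s_0=0$, with $z_0$ interior to $D$ and with $r_0$ small.

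(iii) In logarithmic coordinates, $g$ becomes a map $f$ between cylinders that has a lift equal to $A$ on both boundary lines. The weight becomes Lebesgue measure. Extend $f$ by $A$ to a longer cylinder, glue the ends, and argue as in (ii). We have $|g-g^*|=(1+o(1))|g^*||f-A|$ and $|g^*|\le1$, which gives the upper bound. For the lower bound, choose $z_0$ where $|g^*|$ is arbitrarily close to $1$.
\end{proof}

\begin{remark}
Uniform stability in $\F$, with some modulus, holds for every increasing strictly convex $\varphi$. Indeed, take $a=\varphi'_+(k)$. For each $\tau>0$, strict convexity gives $(t-k)^2/t\le\tau+C_\tau R(t)$. By \eqref{RS} and \eqref{alg}, the deficit for the function $t+1/t$ is then at most $\tau\|q\|+C'_\tau\Delta(f)$. This function satisfies \eqref{H}, so Theorem \ref{T1} applies to it.
\end{remark}

The following questions are not settled here.
\begin{enumerate}
\item[1.] If $q$ is not a square and $p<\infty$, does $\omega_p(\eps)^2/\eps$ converge, and to what?
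\item[2.] The limits in Theorems \ref{T2} and \ref{T3} depend on the surface only through $\gamma$ and $\|q\|$. How do the error terms behave as the surface degenerates or as zeros of $q$ collide?
\item[3.] Which of these estimates survive for integrable differentials on surfaces of infinite type?
\end{enumerate}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection*{Flat geometry}
Since $2-2g-\frac34\#P<0$, we can write $Y=\DD/\Pi$ for a cocompact Fuchsian group $\Pi$, where the projection has local degree $4$ over $f^*(P)$ and is unbranched elsewhere. The lift of $q'$ is holomorphic, and it vanishes exactly over $\Sigma$. The group $\Pi$ has a torsion-free subgroup of finite index. Hence the following standard facts about the universal cover of a closed surface with a holomorphic quadratic differential apply; see \cite{S84}, \cite{W} and \cite[Section 2.3]{DW}.

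The flat metric $d$ on $\DD$ is complete and ${\rm CAT}(0)$. In particular, balls are convex and simply connected, and a ball without cone points is a Euclidean disc. Let $d_j(w,w')$ be the infimum of $\int|d\xi_j|$ over paths from $w$ to $w'$. The flat geodesic attains both infima, so $d_j\le d\le d_1+d_2$, and $d_j(w,w')=|\xi_j(w)-\xi_j(w')|$ within a Euclidean disc. The metric quotient $\mathcal T_j$ of $(\DD,d_j)$ is an $\R$-tree. We denote the quotient map by $\pi_j$.

\subsection*{Trudinger's inequality}
Let $D=Y$, or $D=B(\sigma,r)$ with $r\le r_0$. If $\psi\in W^{1,2}(D)$ and $\int_D|\nabla\psi|^2\le1$, then for some number $\kappa$,
\begin{equation}\label{Tr}
\int_D\exp\big(c(\psi-\kappa)^2\big)\le C|D|,
\end{equation}
where $c,C>0$ are independent of $\psi$ and $r$. For a smooth conformal metric on a closed surface or a disc, this is Trudinger's inequality \cite{Tr}. The Dirichlet integral is conformally invariant, and $|q'|$ has a density in $L^{3/2}$. So H\"older's inequality gives \eqref{Tr}, and scaling of the cone shows that the constants are independent of $r$.

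\subsection*{The fundamental solution}
Write the form \eqref{Q} as $Q(H)=\langle\mathcal QH,H\rangle$ with $\mathcal Q$ symmetric. For $\xi=(\xi_1,\xi_2)=(\cos\theta,\sin\theta)$, define the symmetric matrix $M(\theta)$ by $y\cdot M(\theta)y=Q(y\otimes\xi)$. Put $\alpha=a/(k^2-1)$, $\beta=bk/2$ and $h=\sqrt{1+a/\beta}$. Then
$$M(\theta)=\begin{pmatrix}\beta\xi_1^2+\alpha\xi_2^2&(\alpha-\beta)\xi_1\xi_2\\(\alpha-\beta)\xi_1\xi_2&\alpha k^2\xi_1^2+\beta h^2\xi_2^2\end{pmatrix},\qquad\det M(\theta)=\alpha\beta(k^2\xi_1^2+h^2\xi_2^2).$$
The means over $\theta$ of $\xi_1^2/(k^2\xi_1^2+h^2\xi_2^2)$ and $\xi_2^2/(k^2\xi_1^2+h^2\xi_2^2)$ are $1/(k(k+h))$ and $1/(h(k+h))$. Moreover,
$$\frac k\beta+\frac h\alpha=\frac{k(h^2-1)+h(k^2-1)}a=\frac{(k+h)(kh-1)}a.$$
It follows that
$$N:=\frac1{2\pi}\int_0^{2\pi}M(\theta)^{-1}d\theta=\frac{kh-1}{a}\operatorname{diag}\Big(1,\frac1{kh}\Big)=4\pi\Lambda\operatorname{diag}\Big(1,\frac1{kh}\Big).$$

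Following the plane wave method of John \cite{J}, set
\begin{equation}\label{Gamma}
\Gamma(w)=\frac1{4\pi^2}\int_0^{2\pi}M(\theta)^{-1}\log|w\cdot\xi|\,d\theta=\frac{N}{2\pi}\log|w|+\Gamma_0\Big(\frac w{|w|}\Big).
\end{equation}
The function $\Gamma_0$ is smooth, since it is a convolution of $M^{-1}$ with an integrable function. The operator $\operatorname{div}\mathcal QD$ sends $M(\theta)^{-1}y\log|w\cdot\xi|$ to $y$ times the distributional Laplacian of $\log|w\cdot\xi|$. Integrating in $\theta$, we see that $S_y=\mathcal QD(\Gamma y)$ satisfies $\operatorname{div}S_y=y\,\delta_0$. Thus $S_y$ is divergence-free away from $0$, is homogeneous of degree $-1$, and has flux $y$ through every circle about $0$.

Now integrate $\langle S_y,D(\Gamma y)\rangle$ by parts over an annulus. The two boundary terms containing $\Gamma_0$ cancel by homogeneity. For $|y|=1$ we obtain
\begin{equation}\label{Gen}
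\int_{\{r_-<|w|<r_+\}}Q(D(\Gamma y))=\frac{y\cdot Ny}{2\pi}\log\frac{r_+}{r_-}\le2\Lambda\log\frac{r_+}{r_-},
\end{equation}
with equality for $y=e_1$.

\end{document}
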